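\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\can}{g_{\mathrm{can}}}

\begin{document}

\begin{center}
{\large\bf A Short Proof of Convergence for\\ Rotationally Symmetric, Asymptotically Flat Ricci Flows}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
\noindent Oliynyk and Woolgar showed that a rotationally symmetric, asymptotically flat metric on $\R^n$, $n\ge3$, without minimal hyperspheres has an immortal Ricci flow which stays asymptotically flat, keeps its mass, and converges to Euclidean space. We give a short proof. The curvature decay comes from the scalar maximum principle, applied to three explicit functions. Asymptotic flatness and constancy of the mass come from a weighted energy estimate. Two smoothing assertions in the original statement are false as written. We give counterexamples and prove corrected versions.

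\section{Introduction}

\noindent Hamilton's Ricci flow \cite{Ham82},
\begin{equation}\label{RF}
\partial_t g=-2\Ric ,
\end{equation}
can pinch off a thin neck in finite time, even in rotational symmetry \cite{AK}. Prompted by a question about mass loss in string theory, Oliynyk and Woolgar \cite{OW} proved that a rotationally symmetric, asymptotically flat metric on $\R^n$ with no neck flows forever and flattens out, although its ADM mass never changes. The purpose of this paper is to simplify their proof.

Write the metric as $ds^2+h^2\can$ and put $p=\partial_sh$. Absence of necks means $p>0$. Let $\lambda_1$ and $\lambda_2$ be the sectional curvatures of radial and of tangential planes. We apply the maximum principle to $p$, to $\lambda_2/p^2$, and to $|\lambda_1-\lambda_2|-\frac n2\lambda_2$, and obtain
\begin{equation}\label{three}
p\ge p_0>0,\qquad \lambda_2\le\frac{C}{1+t},\qquad
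|\lambda_1-\lambda_2|\le\frac n2\lambda_2+\frac{C}{1+t}.
\end{equation}
Together these give $|\Rm|\le C/(1+t)$. The third inequality is the main new point. Its proof takes a few lines, and it replaces three of the four curvature estimates of \cite{OW}, including the hardest.

Section 2 fixes the weighted spaces $H^k_\delta$. In Section 3 we show that a flow of bounded curvature remains asymptotically flat. Section 4 contains the evolution equations and the first inequality in \eqref{three}, and Section 5 contains the other two. Appendix A proves an interpolation inequality. In Subsection 5.3 we assemble the following result, in which $e$ is the Euclidean metric.

\begin{thm}\label{main}
Let $n\ge3$, $k>n/2+4$ and $\delta<0$. Let $\hat g$ be a rotationally symmetric metric on $\R^n$ with $\hat g-e\in H^k_\delta$ and with no minimal hyperspheres. Then \eqref{RF} has a rotationally symmetric solution $g(t)$, $0\le t<\infty$, with these properties.
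\begin{itemize}
\item[(i)] $g(0)=\hat g$. If $\hat g$ is smooth, then $g$ is smooth on $[0,\infty)\times\R^n$. In every case, $g$ is smooth on $(0,\infty)\times\R^n$ after one time-independent $C^1$ change of coordinates.
\item[(ii)] $g-e\in C^1([0,T],H^{k-2}_\delta)$ for all $T<\infty$. Also $g-e\in C^1([0,T],H^{\ell}_\delta)$ whenever $\hat g-e\in H^{\ell+2}_\delta$.
\item[(iii)] For every $\ell\ge0$ there is a constant $C_\ell$ such that
\[
\sup_{\R^n}|\nabla^\ell\Rm|\le\frac{C_\ell}{(1+t)\,t^{\ell/2}}\qquad(t>0).
\]
\item[(iv)] As $t\to\infty$, $(\R^n,g(t),0)$ converges to Euclidean space in the pointed Cheeger--Gromov sense.
\item[(v)] If $\delta<\min\{4-n,1-n/2\}$ and $\hat R\in L^1$, then for all $t$ we have $R(t)\in L^1$, the ADM mass of $g(t)$ is well defined, and it equals that of $\hat g$.
\end{itemize}
\end{thm}

For rough data, (iii) and (iv) are read in the smooth coordinates of (i).

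This is Theorem 1.1 of \cite{OW}, with one strengthening and two necessary corrections. Statement (v) no longer assumes $\hat R\ge0$ or $k>n/2+6$. On the other hand, \cite{OW} asserts for all $H^k_\delta$ data that, when $t>0$, the solution is smooth in the \emph{original} coordinates and $g-e$ lies in \emph{every} $H^\ell_\delta$. Both assertions are false. Appendix B gives counterexamples, and shows that no change of coordinates repairs the second. If $\hat g-e$ lies in every $H^\ell_\delta$, Theorem \ref{main} yields all the conclusions of \cite{OW} exactly as printed.

Several ingredients come from earlier work. The lower bound on $p$, the function $\lambda_2/p^2$, and the use of the scalar curvature are from \cite{OW}, and Lemma \ref{mp} is a variant of \cite[Lemma 4.1]{GOW}. The proof in \cite{OW} works in area radius coordinates, treats the origin through three one-parameter families of auxiliary functions, and builds a local theory from Galerkin approximation and the DeTurck and harmonic map flows. We need none of these devices. Instead we use the arclength formalism of Angenent and Knopf \cite{AK}. They, and later Bahuaud and Woolgar \cite{BW}, also estimate $\lambda_1-\lambda_2$. Our pinching inequality is in the spirit of the Hamilton--Ivey estimate (see \cite{BHZ} for the rotationally symmetric case), but we have not seen it stated elsewhere.

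Other proofs of parts of the theorem are known. Di Giovanni \cite{DG} proves immortality assuming only curvature decay in place of asymptotic flatness. Hsiao \cite{Hsiao} obtains $|\Rm|\le C/t$ when $\inf p>0$ and $R\ge0$. Both argue by blow-up and rely on Perelman's theorem on the asymptotic volume ratio of ancient solutions, whereas \eqref{three} is elementary. Dai and Ma \cite{DM} and Li \cite{Li} prove preservation of asymptotic flatness and of mass under pointwise decay conditions. Section 3 is an $L^2$ counterpart of their argument, based on the interpolation method of \cite[\S12]{Ham82}.

Throughout, $C$ is a constant that may change from line to line, and $*$ denotes a linear combination of contractions.

\section{Asymptotically Flat Metrics}

\noindent Let $\partial$ be the Euclidean connection and let $\sigma=\sqrt{1+|x|^2}$. Given a metric $g$ with connection $\nabla$, and a tensor field $U$, set
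\begin{equation}\label{norm}
\|U\|_{m,\gamma}^2=\sum_{j=0}^m\int_{\R^n}\sigma^{2j}|\nabla^jU|^2\,\omega_\gamma\,dV_g,
\qquad \omega_\gamma=\sigma^{-2\gamma-n}.
\end{equation}
This norm increases as $\gamma$ decreases. For $g=e$ it defines the space $H^m_\gamma$, and we then write $\|U\|_{H^m_\gamma}$. A metric $g$ is \emph{asymptotically flat of class} $H^k_\delta$ if $\eta:=g-e$ lies in $H^k_\delta$. We recall from \cite[\S1]{Bartnik} that $C_c^\infty$ is dense in $H^m_\gamma$ and that
\begin{equation}\label{sob}
|\partial^jU|\le C\|U\|_{H^m_\gamma}\,\sigma^{\gamma-j}\qquad\text{for } j<m-n/2 .
\end{equation}

Two calculus lemmas are needed. Both are proved in Appendix A.

\begin{lem}\label{prod}
Let $g$ be a smooth metric with $A^{-1}e\le g\le Ae$. Let $\omega>0$ be smooth, with $\sigma|\partial\omega|\le A\omega$ and $\int\sigma^{2j}\omega\,dx<\infty$. Let $U$ be a smooth tensor field, or a finite list of them, with $|U|\le A$ and with each $\nabla^bU$ bounded. If $a_1+\dots+a_\nu=j$, then
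\[
\int\sigma^{2j}|\nabla^{a_1}U|^2\cdots|\nabla^{a_\nu}U|^2\,\omega\,dV
\le C\sum_{b\le j}\int\sigma^{2b}|\nabla^bU|^2\,\omega\,dV .
\]
The constant depends only on $n,j,\nu,A$ and the type of $U$.
\end{lem}

\begin{lem}\label{cont}
Let $m\ge1$. If $u\in L^2(0,T;H^{m+1}_\delta)$ and $\partial_tu\in L^2(0,T;H^{m-1}_\delta)$, then $u\in C([0,T],H^m_\delta)$.
\end{lem}

\section{Local Existence}

\subsection{Flows of Bounded Curvature}

\noindent We use the following standard facts about smooth, complete Ricci flows.
\begin{itemize}
\item[(A)] \cite{Shi,CZ} A smooth complete metric of bounded curvature has a unique maximal flow, on $[0,T_M)$, whose curvature is bounded on compact time intervals. If $T_M<\infty$, the curvature is unbounded on $[0,T_M)$. By uniqueness, isometries are preserved.
\item[(B)] \cite{Shi}, \cite[Ch.~3]{MT} Suppose $|\Rm|\le A$ on $[0,T]$, with $AT\le\alpha$. Then $|\nabla^\ell\Rm|\le C(n,\ell,\alpha)At^{-\ell/2}$. If also $|\nabla^j\Rm|\le A$ at $t=0$ on the unit ball about $x$, for all $j\le\ell$, then $|\nabla^\ell\Rm|(t,x)\le C(n,\ell,A,T)$ on $[0,T]$.
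\item[(C)] \cite[Lemma 2.4]{Ham95} Consider a sequence of flows on $I\times\R^n$, with $I$ an interval, and with locally uniform bounds on each $\nabla^\ell\Rm$. Suppose that at one time the metrics are bounded in $C^\infty_\loc$ and locally uniformly positive. Then the sequence is bounded in $C^\infty_\loc(I\times\R^n)$.
\end{itemize}

\subsection{Preservation of Asymptotic Flatness}

\noindent No symmetry is assumed here, and $k,\delta$ are as in Theorem \ref{main}.

\begin{prop}\label{energy}
Let $g(t)$, $0\le t\le T$, be a smooth Ricci flow on $\R^n$ with $g(0)-e\in C_c^\infty$. Suppose that $|\Rm|\le A$ on $[0,T]$, that $A^{-1}e\le g(0)\le Ae$, and that $\|g(0)-e\|_{H^k_\delta}\le A$. Then
\begin{multline}\label{AF}
\sup_{[0,T]}\Big(\|g-e\|_{H^{k-1}_\delta}+\|g-g(0)\|_{H^2_{\delta-2}}\Big)\\
+\int_0^T\Big(\|\partial_tg\|^2_{H^{k-1}_\delta}+\|\partial_t^2g\|^2_{H^{k-3}_\delta}\Big)dt\le C(n,k,\delta,A,T).
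\end{multline}
\end{prop}

\begin{proof}
By \eqref{RF} we have $C^{-1}e\le g\le Ce$, so $U=(\eta,\Rm)$ satisfies $|U|\le C$. The usual commutation formulas \cite[\S13]{Ham82} give
\begin{align}
(\partial_t-\Delta)\nabla^j\Rm&=\sum_{a=0}^j\nabla^a\Rm*\nabla^{j-a}\Rm,\label{evRm}\\
\partial_t\nabla^j\eta&=-2\nabla^j\Ric+\sum_{a=1}^j\nabla^a\Ric*\nabla^{j-a}\eta .\label{eveta}
\end{align}
Each $\nabla^j\Rm$ is bounded by (B), and hence so is each $\nabla^j\eta$, by induction on \eqref{eveta}. These bounds serve only to justify the integrations.

In Steps 1--3, multiply every weight $\omega_\gamma$ by $(1+\epsilon\sigma)^{-N}$, where $N=2k+5-2\delta$ and $0<\epsilon\le1$. Then all integrals converge, and Lemma \ref{prod} applies with constants independent of $\epsilon$.

\emph{Step 1: the curvature.} At $t=0$, the tensors $\nabla^j\eta$ and $\nabla^j\Rm$ are sums of products $\partial^{a_1}\eta\cdots\partial^{a_\nu}\eta$ with bounded coefficients. The total orders $\sum a_i$ are $j$ and $j+2$, respectively. Lemma \ref{prod} for the metric $e$ therefore gives
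\[
\|\eta\|_{k-1,\delta}+\|\Rm\|_{k-2,\delta-2}\le C\qquad\text{at }t=0 .
\]
Pair \eqref{evRm} with $\rho\,\nabla^j\Rm$, where $\rho=\sigma^{2j}\omega_{\delta-2}$, integrate, and sum over $j\le k-2$. Integrate the Laplacian by parts. Since $|\nabla\rho|\le C\rho$, the resulting cross term is absorbed by Young's inequality. The quadratic terms are controlled by Lemma \ref{prod}, and the variation of $g$ and $dV$ by $|\Rm|\le A$. Thus
\[
\frac d{dt}\|\Rm\|^2_{k-2,\delta-2}\le-\|\nabla\Rm\|^2_{k-2,\delta-2}+C\|\Rm\|^2_{k-2,\delta-2}.
\]
By \eqref{norm}, $\|\Rm\|_{k-1,\delta}^2\le\|\Rm\|_{0,\delta-2}^2+\|\nabla\Rm\|^2_{k-2,\delta-2}$. So Gronwall's inequality yields
\begin{equation}\label{step1}
\sup_{[0,T]}\|\Rm\|^2_{k-2,\delta-2}+\int_0^T\|\Rm\|^2_{k-1,\delta}\,dt\le C .
\end{equation}

\emph{Step 2: the metric.} By \eqref{eveta} and Lemma \ref{prod} applied to $U$,
\[
\frac d{dt}\|\eta\|^2_{k-1,\delta}\le C\|\eta\|^2_{k-1,\delta}+C\|\Rm\|^2_{k-1,\delta}.
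\]
With \eqref{step1}, this gives $\int_0^T\|U\|^2_{k-1,\delta}\,dt\le C$.

\emph{Step 3: Cartesian derivatives.} For any tensor $W$ we have $\partial W=\nabla W+e^{-1}*\nabla\eta*W$. Iterating,
\[
|\partial^jW|\le C\sum_{a_1+\dots+a_\nu+b=j}|\nabla^{a_1}\eta|\cdots|\nabla^{a_\nu}\eta|\,|\nabla^bW| ,
\]
where $\nu\ge0$ and each $a_i\ge1$. Apply this to $\partial_tg=-2\Ric$ and to $\partial_t^2g=-2\Delta\Ric+\Rm*\Rm$. Lemma \ref{prod} gives
\[
\|\partial_tg\|_{H^{k-1}_\delta}+\|\partial_t^2g\|_{H^{k-3}_\delta}\le C\|U\|_{k-1,\delta}.
\]

Now let $\epsilon\to0$. This bounds the integral in \eqref{AF}, and integration in $t$ then bounds $\|g-e\|_{H^{k-1}_\delta}$. By \eqref{sob}, $|\partial^jg|\le C\sigma^{-j}$ for $j\le2$. Hence $\|\Ric\|_{H^2_{\delta-2}}\le C\|\Rm\|_{2,\delta-2}\le C$ by \eqref{step1}. Another integration in $t$ bounds $\|g-g(0)\|_{H^2_{\delta-2}}$.
\end{proof}

\section{Rotational Symmetry}

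\subsection{The Coordinates}

\noindent An $O(n)$-invariant metric has the form $g=q^2dr^2+h^2\can$, where $r=|x|$. Along the $x^1$-axis, $q=\sqrt{g_{11}}$ and $h=r\sqrt{g_{22}}$. Let $s=\int_0^rq\,dr$, let a prime denote $\partial_s=q^{-1}\partial_r$, and put
\[
p=h',\qquad H=\frac ph,\qquad \lambda_1=-\frac{h''}h,\qquad \lambda_2=\frac{1-p^2}{h^2},\qquad D=\lambda_1-\lambda_2 .
\]
The Ricci tensor has radial eigenvalue $(n-1)\lambda_1$ and tangential eigenvalue $\lambda_1+(n-2)\lambda_2$. On radial functions, $\Delta=\partial_s^2+(n-1)H\partial_s$. If $g$ is smooth, then $p,\lambda_1,\lambda_2$ are smooth even functions of $r$, and at the origin $p=1$ and $D=0$. Along the axis,
\begin{equation}\label{pform}
p=\frac{\sqrt{g_{22}}+r\,\partial_r\sqrt{g_{22}}}{\sqrt{g_{11}}},
\end{equation}
so $p\to1$ at infinity for the metrics we consider. The centred spheres have mean curvature $(n-1)H$. Therefore, if none of them is minimal, $\inf p>0$.

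The map $\Psi(x)=x\int_0^1q(\tau|x|)\,d\tau$ gives global normal coordinates $y$ about the origin.

\begin{lem}\label{normal}
Let $g_i$ be smooth, complete, rotationally symmetric metrics. If each $\nabla^\ell\Rm(g_i)$ is bounded uniformly in $i$, then in normal coordinates the $g_i$ are bounded in $C^\infty_\loc$. If each $\nabla^\ell\Rm(g_i)$ tends to zero uniformly, then in these coordinates $g_i\to e$ in $C^\infty_\loc$.
\end{lem}

\begin{proof}
Radial planes are parallel along radial geodesics, so $|\partial_s^\ell\lambda_1|\le|\nabla^\ell\Rm|$. The odd function $h(s)$ solves $h''=-\lambda_1h$ with $h'(0)=1$. Hence $h$ is bounded in $C^\infty_\loc(\R)$ in the first case, and tends to $s$ in the second. In normal coordinates,
\[
g=e+b(|y|)\big(|y|^2e-y\otimes y\big),\qquad b(s)=\frac{h^2-s^2}{s^4},
\]
and $b$ is smooth and even. The operator $s^{-1}\partial_s$ acts continuously on smooth even functions, so the derivatives of $b(|y|)$ are controlled by those of $b$.
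\end{proof}

\subsection{The Evolution Equations}

\noindent Time derivatives are taken at fixed $x$. It is convenient to use the operator
\[
\Box=\partial_t-\partial_s^2-(n+1)H\partial_s=\partial_t-\Delta-2H\partial_s .
\]

\begin{lem}
A rotationally symmetric Ricci flow satisfies
\begin{align}
\Box p&=\big(4\lambda_1+(n-2)\lambda_2\big)p,\label{evp}\\
\Box\lambda_2&=2\lambda_1^2+2(n-2)\lambda_2^2 .\label{evL}
\end{align}
\end{lem}

\begin{proof}
The definitions give
\begin{equation}\label{ids}
p'=-\lambda_1h,\qquad H'=-\lambda_1-H^2,\qquad \lambda_2'=2HD .
\end{equation}
Equation \eqref{RF} gives $\partial_th=-(\lambda_1+(n-2)\lambda_2)h$ and $[\partial_t,\partial_s]=(n-1)\lambda_1\partial_s$. Consequently
\[
\partial_tp=-\lambda_1'h-(n-2)Dp,\qquad p''=-\lambda_1'h-\lambda_1p,\qquad Hp'=-\lambda_1p,
\]
which is \eqref{evp}. Next,
\begin{align*}
\partial_t\lambda_2&=2H\lambda_1'+2(n-2)H^2D+2\lambda_1\lambda_2+2(n-2)\lambda_2^2,\\
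\lambda_2''&=2H\lambda_1'-6H^2D-2\lambda_1D,\\
(n+1)H\lambda_2'&=2(n+1)H^2D .
\end{align*}
Subtracting the last two lines from the first gives \eqref{evL}.
\end{proof}

\subsection{Absence of Minimal Hyperspheres}

\noindent From here through Subsection 5.2, $g(t)$ is the maximal flow (A) of a rotationally symmetric metric with
\begin{equation}\label{standing}
g(0)-e\in C_c^\infty,\qquad p_0:=\inf p(0,\cdot)>0 .
\end{equation}
Note that $p_0\le1$. We work on $[0,T]$, for an arbitrary $T<T_M$. By Proposition \ref{energy} and \eqref{sob}, $p\to1$ and $\lambda_1,\lambda_2\to0$ as $r\to\infty$, uniformly on $[0,T]$.

\begin{prop}\label{pbound}
We have $p\ge p_0$ on $[0,T]\times\R^n$.
\end{prop}

\begin{proof}
Otherwise $p$ reaches some value in $(0,p_0)$ at a first time $t>0$, and at a point other than the origin. There $\partial_tp\le0$, $p'=0$ and $p''\ge0$, so $\Box p\le0$. But $p'=0$ forces $\lambda_1=0$, and $0<p<1$ forces $\lambda_2>0$. So \eqref{evp} gives $\Box p>0$, a contradiction.
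\end{proof}

\section{Immortality and Convergence}

\noindent Both curvature estimates use the same observation.

\begin{lem}\label{mp}
Let $F$ be the maximum of finitely many smooth functions on $[0,T]\times\R^n$, and let $F\to0$ at infinity uniformly in $t$. Suppose that at each positive spatial maximum of $F$ with $t>0$, one of these functions, $F_*$, satisfies $F_*=F$ and $\partial_tF_*\le-cF^2$, where $c>0$ is fixed. Then
\[
(1+t)F\le\max\{\sup F(0,\cdot),\,1/c\}.
\]
\end{lem}

\begin{proof}
If not, $(1+t)F$ attains its maximum at a point with $t>0$ and $(1+t)F>1/c$. The function $(1+t)F_*$ is maximal at the same point. There
\[
0\le F+(1+t)\partial_tF_*\le F\big(1-c(1+t)F\big)<0 .\qedhere
\]
\end{proof}

In the next two subsections, constants depend only on $n$, $p_0$ and $\sup|\Rm(g(0))|$. In particular, they do not depend on $T$.

\subsection{The Upper Bound on $\lambda_2$}

\begin{prop}\label{upper}
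We have $\lambda_2\le C/(1+t)$.
\end{prop}

\begin{proof}
Let $v=\lambda_2/p^2$, so that $1+h^2v=p^{-2}$. By \eqref{evp} and \eqref{ids},
\[
\Box(p^2)=2\big(4\lambda_1+(n-2)\lambda_2\big)p^2-2h^2\lambda_1^2 .
\]
Insert this and \eqref{evL} into the product rule $\Box\lambda_2=p^2\Box v+v\Box(p^2)-4pp'v'$. Also differentiate $v=(p^{-2}-1)/h^2$. The results are
\[
p^2\,\Box v=\frac{2\lambda_1^2}{p^2}-8\lambda_1\lambda_2+4pp'v',
\qquad
v'=\frac{2(\lambda_1-p^2\lambda_2)}{hp^3}.
\]

Consider a spatial maximum of $v$. Away from the origin, $v'=0$ gives $\lambda_1=p^2\lambda_2$. At the origin the same relation holds, because $p=1$ and $D=0$. Moreover $v''\le0$, and $Hv'$ either vanishes or, at the origin, has the limiting value $v''$. In both cases
\[
\partial_tv\le\Box v=-6\lambda_2^2\le-6p_0^4v^2 .
\]
Lemma \ref{mp} gives $v\le C/(1+t)$. Finally, where $\lambda_2>0$ we have $p\le1$, and so $\lambda_2\le v$.
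\end{proof}

\subsection{The Pinching of $\lambda_1$}

\begin{prop}\label{pinch}
We have $|\lambda_1-\lambda_2|\le\frac n2\lambda_2+C/(1+t)$.
\end{prop}

\begin{proof}
Put
\[
S=\frac{R}{2(n-1)}=D+\frac n2\lambda_2,\qquad Q=S-n\lambda_2=D-\frac n2\lambda_2 .
\]
The function to be bounded is $F=|D|-\frac n2\lambda_2=\max\{-S,Q\}$. The equation $(\partial_t-\Delta)R=2|\Ric|^2$ reads
\begin{equation}\label{evS}
(\partial_t-\Delta)(-S)=-(n-1)\lambda_1^2-\big(\lambda_1+(n-2)\lambda_2\big)^2 .
\end{equation}
By \eqref{evL} and \eqref{ids}, $(\partial_t-\Delta)\lambda_2=2\lambda_1^2+2(n-2)\lambda_2^2+4H^2D$ away from the origin. Hence
\begin{equation}\label{evQ}
(\partial_t-\Delta)Q=-(n-1)\lambda_1^2-\big(\lambda_1-(n-2)\lambda_2\big)^2-4(n-2)\lambda_2^2-4nH^2D .
\end{equation}
Since $n\ge3$, the quadratic forms in $(\lambda_1,\lambda_2)$ in \eqref{evS} and \eqref{evQ} are negative definite. Each is therefore at most $-cF^2$, for some $c=c(n)>0$.

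Consider a spatial maximum of $F$. If $D\le0$ there, take $F_*=-S$. If $D>0$, take $F_*=Q$. In that case the point is not the origin, and the last term of \eqref{evQ} is negative. In either case $F_*$ also has a spatial maximum at the point, so $\partial_tF_*\le-cF^2$. Lemma \ref{mp} completes the proof.
\end{proof}

\begin{cor}\label{decay}
Under \eqref{standing}, $T_M=\infty$ and the estimates (iii) hold. The constants $C_\ell$ depend only on $\ell$, $n$, $p_0$ and $\sup|\Rm(g(0))|$.
\end{cor}

\begin{proof}
Proposition \ref{pinch} gives $\lambda_2\ge-C/(1+t)$. Combined with Proposition \ref{upper}, it gives $|D|\le C/(1+t)$. So $|\Rm|\le C_0/(1+t)$, and $T_M=\infty$ by (A). For $\ell\ge1$, apply (B) on $[t/2,t]$ with $A=2C_0/(1+t)$ and $\alpha=C_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noindent{\it Proof of Statement (i).} Cut off $\hat g-e$ by $\chi(|x|/i)$, and convolve with a radial mollifier of sufficiently small scale. This produces rotationally symmetric $\hat g_i$ with $\hat g_i-e\in C_c^\infty$. They converge to $\hat g$ in every class $H^\ell_\delta$ to which $\hat g$ belongs, and also in $C^\infty_\loc$ if $\hat g$ is smooth. By \eqref{sob} and \eqref{pform}, for large $i$ they are uniformly equivalent to $e$, have uniformly bounded curvature, and satisfy $p\ge\frac12\inf p(\hat g)>0$.

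By Corollary \ref{decay}, their flows $g_i$ are immortal and satisfy (iii) uniformly in $i$. By Proposition \ref{energy}, they satisfy \eqref{AF} uniformly in $i$, for each $T$. Since $k-1>n/2+3$, \eqref{sob} then bounds $g_i$ in $C^{1/2}([0,T],C^3(\R^n))$. So a subsequence converges in $C([0,T],C^2_\loc)$ for every $T$. The limit $g$ is rotationally symmetric, is uniformly equivalent to $e$ on each $[0,T]$, and satisfies $g(t)=\hat g-2\int_0^t\Ric$. Thus it solves \eqref{RF} with $g(0)=\hat g$. By weak lower semicontinuity, it also satisfies \eqref{AF}.

If $\hat g$ is smooth, then (B) and (C) bound $g_i$ in $C^\infty_\loc([0,\infty)\times\R^n)$, so $g$ is smooth.

In general, let $\Psi_i$ and $\Psi$ be the normal coordinate maps of $g_i(1)$ and $g(1)$. The formula in Subsection 4.1 shows that $\Psi$ is a $C^1$ diffeomorphism and that $\Psi_i\to\Psi$ in $C^1_\loc$. The metrics $(\Psi_i)_*g_i(1)$ are uniformly equivalent to $e$, and by Lemma \ref{normal} they are bounded in $C^\infty_\loc$. By (C), the flows $(\Psi_i)_*g_i$ are bounded in $C^\infty_\loc((0,\infty)\times\R^n)$. Hence they converge smoothly to $\Psi_*g$.

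\medskip
\noindent{\it Proof of Statement (ii).} By \eqref{AF}, Lemma \ref{cont} applies to $u=\partial_tg$ with $m=k-2$. If $\hat g-e\in H^{\ell+2}_\delta$ with $\ell+2>k$, repeat the argument with $\ell+2$ in place of $k$.

\medskip
\noindent{\it Proof of Statement (iii).} The uniform estimates for $g_i$ pass to the smooth limit.

\medskip
\noindent{\it Proof of Statement (iv).} By (iii) and Lemma \ref{normal}, $g(t)$ written in its own normal coordinates tends to $e$ in $C^\infty_\loc(\R^n)$.

\medskip
\noindent{\it Proof of Statement (v).} Put $\mathcal D\eta=\partial_i(\partial_j\eta_{ij}-\partial_i\eta_{jj})$. By \eqref{sob},
\[
R=\mathcal D\eta+O\big(|\eta||\partial^2\eta|+|\partial\eta|^2\big)=\mathcal D\eta+O(\sigma^{2\delta-2}),
\]
and the error is integrable because $\delta<1-n/2$. So $R\in L^1$ if and only if $\mathcal D\eta\in L^1$. When this holds, the divergence theorem gives
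\[
\operatorname{mass}(g):=\lim_{r\to\infty}\int_{|x|=r}(\partial_jg_{ij}-\partial_ig_{jj})\,dS^i=\int_{\R^n}\mathcal D\eta\,dx ,
\]
and this number does not depend on the asymptotic chart \cite[\S4]{Bartnik}.

Because $\delta<4-n$, the Cauchy--Schwarz inequality shows that $\mathcal D$ maps $H^2_{\delta-2}$ continuously into $L^1$. The functional $\theta\mapsto\int\mathcal D\theta\,dx$ vanishes on the dense subspace $C_c^\infty$, and hence on all of $H^2_{\delta-2}$. By \eqref{AF}, $g(t)-\hat g$ lies in this space. Therefore $R(t)\in L^1$ and $\operatorname{mass}(g(t))=\operatorname{mass}(\hat g)$. \hfill$\square$

\appendix

\section{Weighted Inequalities}

\begin{proof}[Proof of Lemma \ref{prod}]
We may assume $j\ge1$ and $U\not\equiv0$. Put $d\mu=\omega\,dV$ and
\[
F_a=\Big(\sum_{b\le a}\sigma^{2b}|\nabla^bU|^2\Big)^{1/2},\qquad
N_a=\|F_a\|_{L^{2j/a}(\mu)}\qquad(0\le a\le j).
\]
Then $N_0\le A$, and each $N_a$ is finite because $F_a=O(\sigma^a)$. Also $\sigma|\nabla F_a|\le CF_{a+1}$.

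Fix $0<a<j$ and let $\beta=2j/a>2$. For $1\le b\le a$, move one derivative off one factor $\nabla^bU$ by integration by parts. There is no boundary term, since the vector field involved and its divergence are $O(\sigma^{2j}\omega)$. We get
\[
\int\sigma^{2b}|\nabla^bU|^2F_a^{\beta-2}\,d\mu\le C\int F_{a-1}F_{a+1}F_a^{\beta-2}\,d\mu .
\]
For $b=0$ this holds pointwise. Summing over $b$ and applying H\"older's inequality gives $N_a^\beta\le CN_{a-1}N_{a+1}N_a^{\beta-2}$, that is, $N_a^2\le CN_{a-1}N_{a+1}$.

So the sequence $\log N_a+\frac12a^2\log C$ is convex, and $N_a\le CN_0^{1-a/j}N_j^{a/j}$. By H\"older's inequality once more,
\[
\|F_{a_1}\cdots F_{a_\nu}\|_{L^2(\mu)}\le N_{a_1}\cdots N_{a_\nu}\le CA^{\nu-1}N_j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{cont}]
This is the standard argument of Lions and Magenes \cite{LM}. One integration by parts in the top-order term gives
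\[
|\langle u,w\rangle_{H^m_\delta}|\le C\|u\|_{H^{m+1}_\delta}\|w\|_{H^{m-1}_\delta}.
\]
Hence, for $u\in C^1([0,T],H^{m+1}_\delta)$,
\[
\sup_{[0,T]}\|u\|^2_{H^m_\delta}\le C\int_0^T\Big(\|u\|^2_{H^{m+1}_\delta}+\|\partial_tu\|^2_{H^{m-1}_\delta}\Big)dt .
\]
For general $u$, reflect across $t=0$ and $t=T$ and mollify in $t$. By the last inequality, the mollifications form a Cauchy sequence in $C([0,T],H^m_\delta)$.
\end{proof}

\section{Limits to Smoothing}

\noindent These examples are not used in the proof. They show why (i) and (ii) must differ from the statement in \cite{OW}.

\begin{ex}
Let $\psi\in H^{k+1}(\R)\setminus H^{k+2}(\R)$ be supported in $(1,2)$, with $|\psi'|<1$. Set
\[
\hat g=(1+\partial_r\psi)^2dr^2+(r+\psi)^2\can .
\]
This is Euclidean space in distorted coordinates. It satisfies the hypotheses of Theorem \ref{main}, but it is not in $H^{k+1}_\loc$.

Suppose a solution had the properties asserted in \cite{OW}. On $[0,T]\times\R^n$, the function $|\Rm|^2$ would be continuous, would vanish at $t=0$ and at infinity, and would satisfy $(\partial_t-\Delta)|\Rm|^2\le C|\Rm|^2$ for $t>0$. By the maximum principle $\Rm\equiv0$, so $g(t)=\hat g$ for all $t$. This metric is neither smooth nor of class $H^{k+1}_\delta$, a contradiction.
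\end{ex}

\begin{ex}
Let $N=k+2-\delta$. Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=0$ for $r\le2$ and $\zeta=1$ for $r\ge3$. The smooth metric
\[
\hat g=\big(1+\zeta\,r^{1-N}\sin r\big)dr^2+r^2\can
\]
satisfies the hypotheses of Theorem \ref{main}. It has $|\widehat{\Rm}|\le C\sigma^{-N}$ and $\hat R=(n-1)r^{-N}\cos r+O(r^{-N-1})$. Comparing $|\Rm|^2$ with the supersolution $Ce^{Ct}\sigma^{-2N}$ shows that $|\Rm|\le C\sigma^{-N}$ on $[0,T]$.

Translate the flow by $x_i=(2\pi i,0,\dots,0)$. By (ii), (B) and (C), the translates converge smoothly to $e$. The functions $u_i(t,x)=|x_i|^NR(t,x+x_i)$ are bounded on each compact set, for large $i$, by one constant. Their initial values tend smoothly to $(n-1)\cos x^1$, and $(\partial_t-\Delta)u_i=2|x_i|^N|\Ric|^2\to0$ locally uniformly. Local parabolic estimates and uniqueness of bounded solutions of the heat equation give
\[
u_i\to(n-1)e^{-t}\cos x^1\qquad\text{locally uniformly.}
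\]

Suppose that, for some $t$ and in some asymptotic chart, $g(t)$ were of class $H^\ell_\delta$ for every $\ell$. Then \eqref{sob} would give $|\nabla^{k+1}R|=O(r^{-N-1})$. So $\nabla^{k+1}u_i(t,\cdot)\to0$, and the limit above would be a polynomial in $x$, which it is not.
\end{ex}

\end{document}
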